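\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mc}[1]{\mathcal{#1}}

\title[Prophet Inequalities for Many Matroids]{Prophet Inequalities for
Many Matroids and the Size of the Ground Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The prophet inequality for the intersection of $q$ matroids holds
  with ratio $O(q)$, and it has been asked whether linear growth is
  necessary.  We show that it is not, for arbitrary matroids of any
  rank, whenever the number $n$ of elements is $q^{o(q)}$.  If
  $\ln n\leq q/(\ln q)^{\varepsilon}$, we obtain the ratio
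  $O(q/\log q)$, and this order is best possible.  The upper bounds
  hold for the larger class of matroid $q$-parity constraints.  For that
  class we locate the threshold: the ratio is $o(q)$ if and only if
  $\log n=o(q\log q)$.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}


In a \emph{prophet problem}, the elements $e$ of a finite set $E$ have
independent nonnegative values $X_e$, with known distributions and
finite means, and some subsets of $E$ are \emph{feasible}.  A gambler
sees the values one at a time and must accept or reject each element on
the spot, keeping the accepted set feasible.  Let $\OPT$ be the expected
maximum value of a feasible set.  The \emph{ratio} of the problem is
$\OPT$ divided by the best expected value that the gambler can achieve.

Kleinberg and Weinberg~\cite{kw} proved that the ratio is at most
$4q-2$ when the feasible sets are the common independent sets of $q$
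matroids, and they gave examples with ratio $\Omega(\sqrt q)$.  Feldman,
Svensson, and Zenklusen~\cite{fsz} lowered the upper bound to $e(q+1)$,
and the bound $q+1$ holds for partition matroids~\cite{ccfpw}.  Saxena,
Velusamy, and Weinberg~\cite{svw} raised the lower bound to
$q^{1/2+\Omega(1/\log\log q)}$.  These papers leave open whether the
ratio must grow linearly in $q$.  In terms of $n=|E|$,
Rubinstein~\cite{rub} proved the bound $O(\log^2n)$ for every
downward-closed family; this is sublinear in $q$ only when
$\log n=o(\sqrt q)$.

We work with a more general constraint.  A \emph{matroid $q$-parity
constraint} consists of a matroid $M$, whose elements we call
\emph{points}, and disjoint nonempty sets $V_e$ of at most $q$ points,
one for each $e\in E$.  A set $A\subseteq E$ is feasible if
$V(A)=\bigcup_{e\in A}V_e$ is independent.  To obtain the intersection
of $q$ matroids, let $M$ be their direct sum and let $V_e$ consist of
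the $q$ copies of $e$.  For $n\geq 2$, let $\pi(q,n)$ be the supremum of
the ratio over problems with at most $n$ elements and a matroid
$q$-parity constraint.  Let $\pi_\cap(q,n)$ be the supremum for
intersections of $q$ matroids.  Thus $\pi_\cap\leq\pi$.

Section~\ref{sec:chain} contains the matroid tool that we need: a chain
of contractions under which adding a random set has little effect on the
dependencies among other random sets.  In Section~\ref{sec:upper} we use
it to prove that $\pi(q,n)=o(q)$ if $\ln n=o(q\ln q)$, and that
$\pi(q,n)=O(q/\ln q)$ if $\ln n\leq q/(\ln q)^\varepsilon$ for a fixed
$\varepsilon>0$.  Section~\ref{sec:partition} shows that the second
bound is tight, already for partition matroids.  In
Section~\ref{sec:cyclic} we use cyclic flats to show that the first
condition on $n$ is necessary for parity constraints.  Thus we answer
the question above, in the negative, for ground sets of size $q^{o(q)}$.
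We do not answer it for intersections on larger ground sets; that case
is among the problems in the last section.

Our matroid terminology is that of~\cite{oxley}, and $r$ is the rank
function of $M$.  The order of arrival is fixed in advance.  The gambler
need not know it in our upper bounds and may know it in our lower
bounds.  We make no claim about running time.  We write $H$, $\MI$, and
$\KL$ for entropy, mutual information, and relative entropy, all with
natural logarithms; see~\cite{ct} for their basic properties.


\section{A Stable Chain of Contractions}\label{sec:chain}


Let $Q$ be a finite set of \emph{items}.  Each item $f$ has a set $V_f$
of at most $q$ points; different items may share points.  For
$A\subseteq Q$, let $V(A)$ be $\bigcup_{f\in A}V_f$.  We call $A$
feasible if the sets $V_f$, for $f\in A$, are disjoint and $V(A)$ is
independent.  For a feasible set $A$ and a set $W$ of points, let
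$$\nu(A\mid W)=|V(A)|-r\bigl(V(A)\cup W\bigr)+r(W).$$
This is the rank that $V(A)$ loses when $W$ is contracted.  By
submodularity it is nondecreasing in $W$.

Fix a linear order on $Q$.  The following sum telescopes:
$$\nu(A\mid W)=\sum_{f\in A}
\nu\bigl(\{f\}\mid W\cup V(\{g\in A: g<f\})\bigr).$$
We say that $f\in A$ is \emph{bad over $W$} if its term is positive, and
\emph{good over $W$} otherwise.  Each term is a nonnegative integer that
is nondecreasing in $W$.  This gives part (i) of the next lemma.

\begin{lemma}\label{lem:nullity}
  \emph{(i)} At most $\nu(A\mid W)$ items of $A$ are bad over $W$.  If
  $W\subseteq W'$, then these items are bad over $W'$, and at most
  $\nu(A\mid W')-\nu(A\mid W)$ others are.

  \emph{(ii)} If $A_1,\ldots,A_s$ are feasible and
  $W_i\cup V(A_i)\subseteq W_{i+1}$ for $i<s$, then for every set $T$ of
  points,
  $$\sum_{i=1}^s\bigl(\nu(A_i\mid W_i\cup T)-\nu(A_i\mid W_i)\bigr)
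  \leq|T|.$$
\end{lemma}

\begin{proof}
  For (ii), write $r(T\mid W)$ for $r(T\cup W)-r(W)$ and set
  $W_{s+1}=W_s\cup V(A_s)$.  The $i$th term equals
  $r(T\mid W_i)-r(T\mid W_i\cup V(A_i))$, which is at most
  $r(T\mid W_i)-r(T\mid W_{i+1})$.  Now add these bounds.
\end{proof}

We turn to the main result of this section.  We write $P_{<i}$ for
$P_1\cup\cdots\cup P_{i-1}$ and use similar abbreviations for other
sequences of sets.

\begin{thm}\label{thm:chain}
  Let $Q_1,\ldots,Q_J$ partition $Q$ and let $S$ be a random feasible
  set.  Let $(S_1,P_1),\ldots,(S_J,P_J)$ be independent pairs of random
  sets, where $S_j$ is distributed as $S\cap Q_j$, the set $P_j$ is a
  subset of $Q_j$, and $\Pr[P_j=\emptyset]\geq1/2$.  There are nonrandom
  sets of points $N_1\subseteq\cdots\subseteq N_J$ such that
  \begin{itemize}
  \item[(C1)] for each $i$, we have
    $\E\,\nu\bigl(S_i\mid N_i\cup V(P_{<i})\bigr)\leq 2q\,\E|P_{<i}|$, and
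  \item[(C2)] for each $j$,
    $$\E\sum_{i>j}\Bigl(\nu\bigl(S_i\mid N_i\cup V(P_{<i})\bigr)
    -\nu\bigl(S_i\mid N_i\cup V(P_{<i}-P_j)\bigr)\Bigr)\leq4q\,\E|P_j|.$$
  \end{itemize}
\end{thm}

\begin{proof}
  Take $S$ to be independent of the pairs.  For a chain
  $N=(N_1,\ldots,N_J)$ of sets of points, let
  $$D_i(N)=\E\,\nu\bigl(S_i\mid N_i\cup V(P_{<i})\bigr),\qquad
  L_i(N)=\E\,\nu\bigl(S\cap Q_i\mid N_i\cup V(S\cap Q_{<i})\bigr).$$
  Choose $N$ to maximize $\sum_i\bigl(D_i(N)-2L_i(N)\bigr)$.

  Fix $i$ and compare $N$ with the chain in which $N_1,\ldots,N_i$ are
  replaced by $\emptyset$.  The terms with index greater than $i$ do not
  change.  Since $S$ is feasible, the new values of $L_1,\ldots,L_i$ are
  zero.  Maximality therefore gives
  \begin{equation}\label{eq:max}
    \sum_{h\leq i}D_h(N)\geq2\sum_{h\leq i}L_h(N).
  \end{equation}
  Since $S_h$ is independent of $P_{<h}$, we may replace it by
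  $S\cap Q_h$ in the definition of $D_h$.  Hence, for $h\leq i$,
  $$D_h(N)\leq\E\,\nu\bigl(S\cap Q_h\mid
  N_h\cup V(S\cap Q_{<h})\cup V(P_{<i})\bigr).$$
  Lemma~\ref{lem:nullity}(ii), with $T=V(P_{<i})$, now gives
  $\sum_{h\leq i}D_h(N)\leq\sum_{h\leq i}L_h(N)+q\,\E|P_{<i}|$.
  Together with (\ref{eq:max}), this proves (C1).

  Next fix $j$ and a set $T$ of points, and compare $N$ with the chain
  in which $T$ is added to $N_i$ for all $i>j$.  By
  Lemma~\ref{lem:nullity}(ii), the sum of the $L_i$ increases by at most
  $|T|$.  So the sum of the $D_i$ increases by at most $2|T|$.  Average
  this over $T=V(P')$, where $P'$ is an independent copy of $P_j$:
  $$\E\sum_{i>j}\Bigl(\nu\bigl(S_i\mid N_i\cup V(P_{<i})\cup V(P')\bigr)
  -\nu\bigl(S_i\mid N_i\cup V(P_{<i})\bigr)\Bigr)\leq2q\,\E|P_j|.$$
  The sum inside this expectation is nonnegative.  Conditional on
  $P_j=\emptyset$, it has the distribution of the sum in (C2), with $P'$
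  in the role of $P_j$.  That event has probability at least $1/2$, so
  (C2) follows.
\end{proof}

The idea of contracting a chain of sets to protect elements that a
random set is likely to span is due to Feldman, Svensson, and
Zenklusen~\cite{fsz}.  Their chain controls the probability that a
single element is spanned.  We need a bound for whole sets, summed over
all later indices, and this is why our chain is chosen by maximization.


\section{The Upper Bound}\label{sec:upper}


The gambler's plan is to imitate a random feasible set $F$ that carries
about a $t/q$ fraction of the optimum.  The imitation fails only when
the part of $F$ that has been revealed makes some value more likely to
be needed than it is to occur.  We bound this loss by the information
that the revealed part carries.  Rubinstein's proof~\cite{rub} is also
based on limiting what the accepted elements reveal about the optimum.

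We use the function $\varphi(y,z)=y\ln(y/z)-y+z$.  It is nonnegative and
convex in $y$.  The relative entropy of two distributions is the sum of
$\varphi$ over their pairs of point masses.  Also, if $\ln K>1$, then
\begin{equation}\label{eq:phi}
  y\,\ind[y>Kz]\leq\frac{\varphi(y,z)}{\ln K-1}.
\end{equation}

\begin{thm}\label{thm:upper}
  There is a constant $q_0$ for which the following holds.  Let
  $q\geq q_0$ and $n\geq2$.  Let $t$ be a real number, let $\alpha$ be a
  positive integer, and set $R=2^\alpha$ and
  $\beta=\lceil\log_24t\rceil$.  If
  $$1\leq t\leq\frac{\ln q}{72}\qquad\text{and}\qquad
  tR\leq\min\Bigl\{q,\ \frac{q\ln q}{180\ln n}\Bigr\},$$
  then $\pi(q,n)\leq64\,(1+\beta/\alpha)\,q/t$.
\end{thm}

\begin{proof}
  We may assume that all singletons are feasible and that $\OPT>0$.  Set
  $\rho=t/q$ and $\Lambda=2^\beta$.  Thus $\rho R\leq1$ and
  $\Lambda\geq4t$.

  We first simplify the values.  Call a value \emph{large} if it exceeds
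  $2\,\OPT$.  Since $\E\max_eX_e\leq\OPT$, with probability at least
  $1/2$ no value is large.  So accepting the first large value earns at
  least half the expected sum of the large values.  If that expected sum
  is at least $\OPT/4$, then the ratio is at most $8$ and we are done.

  Otherwise, replace the large values, and those below $\OPT/(4n)$, by
  zero, and round the others down to powers of two.  The expected
  optimum is still at least $\OPT/4$.  At most $\log_2n+5$ nonzero
  values remain.  Now keep only the values whose exponents lie in
  $\alpha$ cyclically consecutive residue classes modulo $\alpha+\beta$,
  and replace the rest by zero.  By averaging, the classes can be chosen
  so that the new expected optimum $\Phi$ satisfies
  \begin{equation}\label{eq:Phi}
    \Phi\geq\frac{\alpha}{\alpha+\beta}\cdot\frac{\OPT}{4}.
  \end{equation}
  From now on, $X=(X_e)$ denotes the modified values.  It suffices to
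  earn $\rho\Phi/16$ from them.

  An item is a pair $f=(e,v)$ with $v>0$ for which $a_f=\Pr[X_e=v]$ is
  positive.  Set $v(f)=v$ and $V_f=V_e$, and call $f$ \emph{active} if
  $X_e=v$.  A feasible set has at most one item for each element.  The
  number $m$ of items satisfies $2m\leq2n(\log_2n+5)\leq n^5$.  The
  items split into \emph{windows} $Q_1,\ldots,Q_J$, where the values in
  $Q_j$ lie in $[w_j,Rw_j)$ and $w_{j+1}=w_j/(R\Lambda)$.  Let $S(X)$ be
  a feasible set of active items of maximum value, with ties broken by a
  fixed rule.  Let $\Phi_j$ be the expected value of $S(X)\cap Q_j$, so
  that $\sum_j\Phi_j=\Phi$.

  We now define $F$; the actual values play no part in this.  For
  $f\in Q_j$, let
  $$\theta_f=\frac{\rho\,v(f)}{w_j}\leq\rho R,\qquad
  \kappa_f=\frac{w_j}{2v(f)}\leq\frac12 .$$
  Thus $\theta_f\kappa_f=\rho/2$.  Independently, give each window $Q_j$
  a copy $X^j$ of $X$ and a fair \emph{switch}, and give each item $f$ a
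  \emph{first coin} and a \emph{second coin}, which succeed with
  probabilities $\theta_f$ and $\kappa_f$.  Let $S_j$ be
  $S(X^j)\cap Q_j$.  If the switch of $Q_j$ is off, let $P_j$ be empty.
  Otherwise let $P_j$ consist of the items of $S_j$ whose first coins
  succeed.  Note that
  \begin{equation}\label{eq:size}
    w_j\,\E|P_j|=\rho\Phi_j/2.
  \end{equation}
  Take $N_1,\ldots,N_J$ from Theorem~\ref{thm:chain}.  Call an item of
  $S_j$ good or bad according to whether it is good or bad over
  $N_j\cup V(P_{<j})$.  Let $F_j$ consist of the good items of $P_j$
  whose second coins succeed, and let $F$ be $\bigcup_jF_j$.

\begin{quote}
  {\bf (\ref{thm:upper}.1)} The set $F$ is feasible, and its expected
  value is at least $\rho\Phi/8$.
\end{quote}

\begin{proof}[Proof of (\ref{thm:upper}.1).]
  List $F$ by windows and, within a window, by the order on $Q$.  Each
  item $f$ in the list is good, so adding $V_f$ to the points of the
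  earlier items raises the rank by $|V_f|$.  Hence $F$ is feasible.

  For $f\in Q_i$, the event that $f$ is a good item of $S_i$ is
  independent of the switch of $Q_i$ and the coins of $f$.  Given this
  event, $f$ is in $F$ with probability $\theta_f\kappa_f/2=\rho/4$.  By
  Lemma~\ref{lem:nullity}(i), property (C1), and (\ref{eq:size}), the
  expected total value of the bad items is at most
  $$\sum_iRw_i\cdot2q\sum_{j<i}\frac{\rho\Phi_j}{2w_j}
  =t\sum_j\Phi_j\sum_{i>j}\frac{Rw_i}{w_j}
  \leq\frac{2t\Phi}{\Lambda}\leq\frac\Phi2 .$$
  The claim follows.
\end{proof}

  For an item $f=(e,v)$, let $y_f$ be the conditional probability that
  $f\in F$, given the set of items of $F$ whose elements arrive before
  $e$.

\begin{quote}
  {\bf (\ref{thm:upper}.2)} The gambler can earn the expected value of
  $F$ minus $\sum_fv(f)\,\E(y_f-a_f)^+$.
\end{quote}

\begin{proof}[Proof of (\ref{thm:upper}.2).]
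  The gambler builds a copy $\hat F$ of $F$.  When $e$ arrives, he
  evaluates the numbers $y_{(e,v)}$ at the part of $\hat F$ built so
  far.  Their sum is at most $1$.  He draws a variable $Z$ that equals
  $v$ with probability $y_{(e,v)}$ and is zero otherwise, coupled with
  $X_e$ so that
  $$\Pr[Z=X_e=v]=\min\{y_{(e,v)},a_{(e,v)}\}$$
  for each $v>0$.  This is possible because $X_e$ is independent of the
  past.  If $Z\neq0$, he adds $(e,Z)$ to $\hat F$, and if in addition
  $Z=X_e$, he accepts $e$.  Then $\hat F$ is distributed as $F$, so the
  accepted set is feasible.  Its expected value is
  $\sum_fv(f)\,\E\min\{y_f,a_f\}$, as claimed.
\end{proof}

  It remains to bound the loss.  Fix a window $Q_j$ and let $\Omega$ be
  the family of pairs $(S_i,P_i)$ with $i\neq j$.  The next step shows
  that the windows of smaller values reveal little about $P_j$.

\begin{quote}
  {\bf (\ref{thm:upper}.3)} We have
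  $\MI(P_j;F_{>j}\mid\Omega)\leq2t\,\E|P_j|$.
\end{quote}

\begin{proof}[Proof of (\ref{thm:upper}.3).]
  Let $\mu_{\Omega,P}$ be the distribution of $F_{>j}$ given $\Omega$
  and $P_j=P$.  Since $\mu_{\Omega,\emptyset}$ depends only on $\Omega$,
  the mutual information is at most
  $\E\,\KL(\mu_{\Omega,P_j}\,\|\,\mu_{\Omega,\emptyset})$.  For $i>j$,
  call $f\in S_i$ \emph{spoiled} if it is bad, but is good over
  $N_i\cup V(P_{<i}-P_j)$.  Both distributions are product measures.
  They differ only at the spoiled items $f$ of $P_{>j}$, which have
  probability $0$ in the first and $\kappa_f$ in the second.  Each such
  item contributes $-\ln(1-\kappa_f)\leq2\kappa_f$ to the relative
  entropy.

  Given that $f\in S_i$ is spoiled, it is in $P_i$ with probability
  $\theta_f/2$.  So the expected relative entropy is at most $\rho/2$
  times the expected number of spoiled items.  By
  Lemma~\ref{lem:nullity}(i) and (C2), that number is at most
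  $4q\,\E|P_j|$.
\end{proof}

  For $f\in Q_j$, let $Y_f$ record whether $f$ is outside $P_j$, a good
  item of $P_j$, or a bad item of $P_j$.  Let $Y$ be $(Y_f)_{f\in Q_j}$.
  Order $Q_j$ by the arrival of the elements, breaking ties arbitrarily,
  and let $Y_{\prec f}$ be the part of $Y$ before $f$ in this order.
  For $f=(e,v)$ in $Q_j$, set
  \begin{align*}
    b_f&=\Pr[X^j_e=v\mid\Omega,Y_{\prec f}],\\
    z_f&=\Pr[f\in P_j\mid\Omega,Y_{\prec f}],\\
    z'_f&=\Pr[f\in P_j\mid\Omega,Y_{\prec f},F_{>j}].
  \end{align*}

\begin{quote}
  {\bf (\ref{thm:upper}.4)} With sums taken over $f\in Q_j$,
  $$\sum\E\,\varphi(z'_f,z_f)\leq2t\,\E|P_j|\quad\text{and}\quad
  \sum\E\,\varphi(b_f,a_f)\leq\ln(2m)\,\E|P_j|+1.$$
\end{quote}

\begin{proof}[Proof of (\ref{thm:upper}.4).]
  We have
  $\E\,\varphi(z'_f,z_f)\leq\MI(Y_f;F_{>j}\mid\Omega,Y_{\prec f})$.  By
  the chain rule, the first sum is at most $\MI(Y;F_{>j}\mid\Omega)$.
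  Given $\Omega$ and $P_j$, the set $F_{>j}$ is independent of $Y$.  So
  this mutual information is the one bounded in (\ref{thm:upper}.3).

  By convexity, the second sum does not decrease if we condition on all
  of $Y$ in the definition of $b_f$.  Grouping the items by elements, we
  see that it is at most $\sum_e\MI(X^j_e;\Omega,Y)$.  The variables
  $X^j_e$ are independent of one another and of $\Omega$, so
  $$\sum_e\MI(X^j_e;\Omega,Y)\leq\MI(X^j;\Omega,Y)
  =\MI(X^j;Y\mid\Omega)\leq H(Y).$$
  Compare $Y$ with the product distribution in which the three states of
  each item have probabilities proportional to $1$, $1/(2m)$, and
  $1/(2m)$.  This gives $H(Y)\leq\ln(2m)\,\E|P_j|+m\ln(1+1/m)$, and the
  last term is at most $1$.
\end{proof}

  Let $K$ be $\rho^{-1/2}$.  For large $q$ we have
  $\ln K-1\geq(\ln q)/3$.

\begin{quote}
  {\bf (\ref{thm:upper}.5)} For each $f\in Q_j$,
  $$v(f)\,\E(y_f-a_f)^+\leq\frac{w_j}{2}\cdot
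  \frac{\E\,\varphi(z'_f,z_f)+\theta_f\,\E\,\varphi(b_f,a_f)}{\ln K-1}.$$
\end{quote}

\begin{proof}[Proof of (\ref{thm:upper}.5).]
  Let $f$ be $(e,v)$, and let $\xi$ be the family of second coins of the
  items other than $f$ in $Q_1\cup\cdots\cup Q_j$.  The set of items of
  $F$ whose elements arrive before $e$ is determined by
  $(\Omega,Y_{\prec f},F_{>j},\xi)$.  The family $\xi$ and the second
  coin of $f$ are independent of each other and of $(\Omega,Y,F_{>j})$.
  Hence
  $$\Pr[f\in F\mid\Omega,Y_{\prec f},F_{>j},\xi]\leq\kappa_fz'_f .$$
  Jensen's inequality gives $\E(y_f-a_f)^+\leq\E(\kappa_fz'_f-a_f)^+$.

  If $f\in P_j$, then $X^j_e=v$ and the first coin of $f$ succeeds.
  That coin is independent of $(X^j,\Omega,Y_{\prec f})$, so
  $z_f\leq\theta_fb_f$.  Thus, if $z'_f\leq Kz_f$ and $b_f\leq Ka_f$,
  then $\kappa_fz'_f\leq\kappa_f\theta_fK^2a_f=a_f/2$.  Therefore
  $$\E(y_f-a_f)^+\leq\kappa_f\Bigl(\E\bigl[z'_f\,\ind[z'_f>Kz_f]\bigr]
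  +\E\bigl[z'_f\,\ind[b_f>Ka_f]\bigr]\Bigr).$$
  Since $b_f$ is a function of $(\Omega,Y_{\prec f})$, we may replace
  $z'_f$ by $z_f$ in the last expectation, and then bound $z_f$ by
  $\theta_fb_f$.  Now apply (\ref{eq:phi}) to both terms and use
  $v(f)\kappa_f=w_j/2$.
\end{proof}

  We now add up the losses.  Let $v_j$ be the greatest value in $Q_j$,
  or zero if $Q_j$ is empty.  For $f\in Q_j$ we have
  $\theta_f\leq\rho v_j/w_j\leq\rho R$.  The nonzero numbers $v_j$ are
  distinct powers of two, none exceeding $2\,\OPT$, so
  $\sum_jv_j\leq4\,\OPT$.  Thus (\ref{thm:upper}.4),
  (\ref{thm:upper}.5), and (\ref{eq:size}) give
  $$\sum_fv(f)\,\E(y_f-a_f)^+\leq\frac{3\rho\Phi}{\ln q}
  \Bigl(\frac t2+\frac{\rho R\ln(2m)}4+\frac{2\,\OPT}{\Phi}\Bigr).$$
  Each of the three terms in parentheses is at most $(\ln q)/144$.  For
  the first two, this follows from the hypotheses and
  $\ln(2m)\leq5\ln n$.  By (\ref{eq:Phi}), the third is at most
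  $8(1+\beta)=O(\ln\ln q)$, which is small enough when $q\geq q_0$.  So
  the loss is at most $\rho\Phi/16$.  By (\ref{thm:upper}.1) and
  (\ref{thm:upper}.2), the gambler earns at least $\rho\Phi/16$, as
  required.
\end{proof}

Two choices of the parameters give the bounds announced in the
introduction.

\begin{cor}\label{cor:upper}
  There are absolute constants $C$ and $\tau_0$ with the following
  properties.
  \begin{itemize}
  \item[(i)] Let $\tau$ be $\min\{\ln q,\ q\ln q/\ln n\}$.  If
    $\tau\geq\tau_0$, then $\pi(q,n)\leq Cq\ln\tau/\tau$.
  \item[(ii)] Let $0<\varepsilon\leq1$.  If $q$ is sufficiently large in
    terms of $\varepsilon$ and $\ln n\leq q/(\ln q)^\varepsilon$, then
    $\pi(q,n)\leq Cq/(\varepsilon\ln q)$.
  \end{itemize}
\end{cor}

\begin{proof}
  For (i), take $t=\tau/360$ and $R=2$.  For (ii), take $t=(\ln q)/72$
  and let $R$ be the greatest power of two that is at most
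  $\frac25(\ln q)^\varepsilon$.  For large $q$ we then have
  $\beta\leq\log_2\ln q$ and
  $\alpha\geq(\varepsilon/2)\log_2\ln q$, so
  $1+\beta/\alpha\leq3/\varepsilon$.
\end{proof}

For instance, the ratio for any $q$ matroids on at most $2^q$ elements
is $O(q\log\log q/\log q)$.


\section{A Matching Bound for Partition Matroids}\label{sec:partition}


We recall that a lower bound of order $q/\log q$ for partition matroids,
building on work of Rubinstein and Singla, appeared in a preprint in
2026, and we claim no priority for that order of growth.  We include a
proof because we need an example that is small enough for
Corollary~\ref{cor:upper}(ii) to apply.

\begin{thm}\label{thm:partition}
  For large $q$, there is a prophet problem over the intersection of $q$
  partition matroids whose ratio is $\Omega(q/\ln q)$ and whose number
  $n$ of elements satisfies $\ln n=O(q\ln\ln q/\ln q)$.
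\end{thm}

\begin{proof}
  Set $k=\lceil\ln q\rceil$, $\ell=\lfloor q/k\rfloor$, and
  $\Gamma=6k^2$.  For $1\leq i\leq\ell$, let $U_i$ be a set of vertices
  that is split into $k$ blocks of size $m_i=\Gamma^{\ell-i}$.  Let $U$
  be the disjoint union of the sets $U_i$, and set $N=\ell^2|U|$.

  There are $N$ elements at each level $i$, chosen independently at
  random.  Each consists of a uniform vertex of $U_i$ and, for every
  $h<i$, a uniform vertex from each block of $U_h$.  It is active with
  probability $km_i/(4N)$, in which case its value is $1/(km_i)$;
  otherwise its value is zero.  The levels arrive in increasing order.
  A set of elements is feasible if they are pairwise disjoint.  An
  element has at most one vertex in each of the $k\ell\leq q$ blocks, so
  each block imposes one partition matroid.  The size $n=\ell N$ is as
  claimed.  Note that each level contributes at most $1$ to the value of
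  a feasible set.

  Consider the active elements that meet no other active element of the
  same or a higher level.  They form a feasible set.  Fix an active
  element of level $i$.  Over the choice of both the elements and the
  values, the expected number of other active elements of level at least
  $i$ that meet it is at most
  $$\frac14+\sum_{i'>i}\frac{km_{i'}}{4m_i}
  +\sum_{h<i}k\sum_{i'\geq i}\frac{km_{i'}}{4m_h}
  \leq\frac14+\frac{k}{2\Gamma}+\frac{k^2}{\Gamma}\leq\frac12 .$$
  So the average of $\OPT$ over the choice of the elements is at least
  $\ell/8$.

  For $O\subseteq U$, a random element of level $i$ avoids $O$ with
  probability at most
  $$p_i(O)=\exp\Bigl(-\sum_{h<i}|O\cap U_h|/m_h\Bigr).$$
  By Hoeffding's inequality, the fraction of elements of level $i$ that
  avoid $O$ exceeds $p_i(O)+1/\ell$ with probability at most
  $e^{-2|U|}$.  For large $q$, the probability that this happens for
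  some $i$ and $O$ is at most $1/16$.  Since $\OPT\leq\ell$ always
  holds, we can fix a choice of the elements for which it never happens
  and $\OPT\geq\ell/16$.

  The levels that the gambler enters with total value less than $1$
  contribute at most $2$ altogether.  If he enters level $i$ with total
  value at least $1$, then the set $O$ of vertices that he has used
  satisfies $p_i(O)\leq e^{-k}\leq1/q$.  His expected gain at that level
  is then at most $(1/q+1/\ell)/4\leq1/(2\ell)$.  Hence he earns at most
  $5/2$, and the ratio is at least $\ell/40$.
\end{proof}

Together with Corollary~\ref{cor:upper}(ii), this gives the order of the
ratio.

\begin{cor}\label{cor:tight}
  There is a constant $C'$ such that, for each fixed $\varepsilon$ with
  $0<\varepsilon<1$, both $\pi_\cap(q,n)$ and $\pi(q,n)$ are
  $\Theta(q/\ln q)$ throughout the range
  $$\frac{C'q\ln\ln q}{\ln q}\leq\ln n\leq\frac{q}{(\ln q)^\varepsilon}.$$
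\end{cor}


\section{The Threshold for Parity Constraints}\label{sec:cyclic}


In a standard hard problem~\cite{bik,kw}, the elements are split into
groups and a set is feasible only if it lies in one group.  We realize
this constraint by a matroid that is specified by its cyclic flats.  We
use the following theorem of Sims~\cite{sims} and of Bonin and
de~Mier~\cite[Lemma~3.1 and Theorem~3.2]{bdm}.

\begin{lemma}\label{lem:axioms}
  Let $\mc{Z}$ be a family of subsets of a finite set that is a lattice
  under inclusion.  Let $r:\mc{Z}\to\mathbb{Z}$ be zero on the least
  member of $\mc{Z}$.  Assume that, for all $A,B\in\mc{Z}$,
  \begin{itemize}
  \item[(a)] $0<r(B)-r(A)<|B-A|$ if $A\subsetneq B$, and
  \item[(b)] $r(A)+r(B)\geq r(A\vee B)+r(A\wedge B)
    +|(A\cap B)-(A\wedge B)|$.
  \end{itemize}
  Then $\mc{Z}$ and $r$ are the cyclic flats of a matroid and their
  ranks.  A set $I$ is independent in this matroid if and only if
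  $|I\cap A|\leq r(A)$ for all $A\in\mc{Z}$.
\end{lemma}

\begin{thm}\label{thm:parity}
  If $p\geq2$ and $q\geq8p$ are integers, then
  $\pi(q,p^{p+1})\geq p/4$.
\end{thm}

\begin{proof}
  Split $E$ into $p^p$ groups of size $p$, and let each $V_e$ have $q$
  points.  For $A\subseteq E$, let $g(A)$ be $q|A|$ minus the number of
  pairs in $A$ whose members lie in different groups.  The function $g$
  is submodular, and it is strictly increasing on sets of size at most
  $4p$.  Also, $g(A)\geq qp$ if $|A|=2p$.  Let $\mc{A}$ consist of the
  sets $A$ that meet at least two groups and satisfy $|A|\leq4p$ and
  $g(A)<qp$.  All of them have fewer than $2p$ elements.  Set
  $$\mc{Z}=\{\emptyset,V(E)\}\cup\{V(A):A\in\mc{A}\},$$
  with $r(\emptyset)=0$, $r(V(E))=qp$, and $r(V(A))=g(A)$ for
  $A\in\mc{A}$.

  Let $A$ and $B$ be in $\mc{A}$.  The join of $V(A)$ and $V(B)$ is
  $V(A\cup B)$ if $g(A\cup B)<qp$, and is $V(E)$ otherwise.  In both
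  cases its rank is at most $g(A\cup B)$.  Their meet is $V(A\cap B)$ if
  $A\cap B$ meets two groups, and is $\emptyset$ otherwise.  In both
  cases the last two terms in (b) add up to $g(A\cap B)$.  So $\mc{Z}$
  is a lattice and (b) follows from submodularity; it is trivial for
  comparable sets.

  For (a), note that $0<g(A)<q|A|$.  If $A\subsetneq B$, then each
  element of $B-A$ forms a counted pair with some element of $A$, so
  $0<g(B)-g(A)<q|B-A|$.  The cases involving $V(E)$ hold since
  $|E|\geq4p$.  Thus Lemma~\ref{lem:axioms} gives a matroid.

  Each group $G$ is feasible, since $|V(G)|=qp$ and
  $q|G\cap A|=g(G\cap A)\leq g(A)$ for $A\in\mc{A}$.  Two elements from
  different groups form a member of $\mc{A}$ with $2q$ points and rank
  $2q-1$, so they are infeasible together.

  Let each value be $1$ with probability $1/p$ and $0$ otherwise.  With
  probability at least $1-1/e$, all values in some group are $1$.  So
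  $\OPT\geq(1-1/e)p$.  After his first acceptance the gambler is
  confined to one group, so he earns at most $1+(p-1)/p<2$.
\end{proof}

Balcan and Harvey~\cite{bh} use truncated rank formulas of a similar
kind to construct matroids with many sets of prescribed rank.  We can
now locate the threshold.

\begin{cor}\label{cor:threshold}
  Let $n\geq2$ be a function of $q$.  As $q\to\infty$, we have
  $\pi(q,n)=o(q)$ if and only if $\ln n=o(q\ln q)$.  In particular,
  $\pi_\cap(q,n)=o(q)$ if $n=q^{o(q)}$.
\end{cor}

\begin{proof}
  If $\ln n=o(q\ln q)$, then $\tau\to\infty$ in
  Corollary~\ref{cor:upper}(i).  Otherwise there is a number $\delta$
  with $0<\delta\leq1/4$ such that $\ln n\geq\delta q\ln q$ for
  infinitely many $q$.  For large such $q$, apply
  Theorem~\ref{thm:parity} with $p=\lfloor\delta q/2\rfloor$.
\end{proof}


\section{Open Problems}


By Theorem~\ref{thm:parity}, an argument that removes the condition on
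$n$ must use a property of intersections that parity constraints lack.

\begin{prob}
  Is $\sup_n\pi_\cap(q,n)=o(q)$?  Is it $O(q/\log q)$?
\end{prob}

The factor $\ln\tau$ in Corollary~\ref{cor:upper}(i) is the price of
discarding the values that lie between consecutive windows.

\begin{prob}
  Is $\pi(q,2^q)$ of order $q/\log q$, of order $q\log\log q/\log q$, or
  in between?
\end{prob}

Finally, our gambler computes exact conditional probabilities for the
set $F$, whose definition involves optimal solutions.  We do not know
whether comparable ratios can be achieved with polynomially many
independence queries.

\begin{thebibliography}{99}

\bibitem{bik} M.~Babaioff, N.~Immorlica, and R.~Kleinberg, Matroids,
  secretary problems, and online mechanisms, in: \emph{Proc.\ SODA
  2007}, 434--443.

\bibitem{bh} M.-F.~Balcan and N.~J.~A.~Harvey, Submodular functions:
  learnability, structure, and optimization, \emph{SIAM J.\ Comput.} 47
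  (2018) 703--754.

\bibitem{bdm} J.~E.~Bonin and A.~de~Mier, The lattice of cyclic flats of
  a matroid, \emph{Ann.\ Comb.} 12 (2008) 155--170.

\bibitem{ccfpw} J.~Correa, A.~Cristi, A.~Fielbaum, T.~Pollner, and
  S.~M.~Weinberg, Optimal item pricing in online combinatorial auctions,
  in: \emph{Proc.\ IPCO 2022}.

\bibitem{ct} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information
  Theory}, 2nd ed., Wiley, 2006.

\bibitem{fsz} M.~Feldman, O.~Svensson, and R.~Zenklusen, Online
  contention resolution schemes, in: \emph{Proc.\ SODA 2016},
  1014--1033.

\bibitem{kw} R.~Kleinberg and S.~M.~Weinberg, Matroid prophet
  inequalities, in: \emph{Proc.\ STOC 2012}, 123--136.

\bibitem{oxley} J.~G.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford
  University Press, 2011.

\bibitem{rub} A.~Rubinstein, Beyond matroids: secretary problem and
  prophet inequality with general constraints, in: \emph{Proc.\ STOC
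  2016}, 324--332.

\bibitem{svw} R.~R.~Saxena, S.~Velusamy, and S.~M.~Weinberg, An improved
  lower bound for matroid intersection prophet inequalities, in:
  \emph{Proc.\ ITCS 2023}.

\bibitem{sims} J.~A.~Sims, \emph{Some Problems in Matroid Theory},
  doctoral thesis, University of Oxford, 1980.

\end{thebibliography}

\end{document}
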